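\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bo}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title{Restarting at arrivals gives short proofs of downward conditional monotonicity and Poisson domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stover characterized downward conditional monotonicity (DCM) for Markov-modulated Poisson processes, and used it to obtain optimal Poisson domination and criteria for survival and extinction of contact processes in random environments. We derive the full characterization from one differential identity. A direct coupling proves the domination theorem and the extinction criterion, and shows that neither needs DCM. The survival criterion is false as stated: we give a counterexample on $\Z$ and prove a corrected criterion in every dimension.
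\end{abstract}

\section{Introduction}

In the contact process on $\Z^d$, an infected site recovers at rate one and passes the infection to each neighbor at rate $\lambda$. There is a critical value $\lambda_c=\lambda_c(d)$. For $\lambda\le\lambda_c$ the process dies out from every finite set. For $\lambda>\lambda_c$ it survives strongly: started from the origin, it has a positive probability of infecting the origin at arbitrarily large times \cite{BG,Lig99}.

Stover \cite{Sto} lets the rates at each site depend on a finite Markov chain, so that infections and recoveries are driven by Markov-modulated Poisson processes (MMPPs). That paper has three main theorems. The first characterizes downward conditional monotonicity (DCM), an order-preserving property of the chain conditioned on having no arrivals. The second uses DCM to find the largest rate of a Poisson process dominated by the MMPP, extending a two-state result of Broman \cite{Bro}. The third applies this to the contact process. Most of the work lies in the first theorem. Its proof uses small-time expansions under strict inequalities, followed by a specially built perturbation of the generator and a continuity argument for eigenvectors.

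We replace this work with two observations, both about restarting the chain at its arrivals.
\begin{enumerate}
\item[(i)] Up to a positive factor, the difference of two conditioned laws solves the forward equation of a restarted chain. Stover's inequalities say that this chain is monotone. This proves the first theorem, including the cases of equality.
\item[(ii)] After an arrival, the chain can be returned to its quasi-stationary law by a \emph{downward} jump. This only removes arrivals, and those that remain are Poisson. This proves the second theorem without DCM or conditional intensities.
\end{enumerate}
The extinction half of the third theorem follows, again without DCM. We do not prove its survival half as printed, because it is false for $d=1$. We prove a corrected version instead.

Several ingredients are old. Restarting a killed chain is a standard way to describe quasi-stationary laws; see Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP}. The use of tail sums as coordinates for monotone generators comes from Keilson and Kester \cite{KK}. Ferrari and Rolla \cite{FR} give sufficient conditions, by a different method and in discrete time, for conditioned chains to be stochastically ordered. Bean and Green \cite{BeG} study when a Markovian arrival process is Poisson. Our necessity arguments and the plan of comparison with ordinary contact processes follow \cite{Bro,Sto}. The counterexample uses Durrett's inequality for the right edge \cite{Dur}; Andjel and Rolla \cite{AR} use edge speeds to separate critical values in a related model.

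After stating the results, we prove the domination theorem in Section~\ref{sec:dom}. Section~\ref{sec:cp} treats the contact process. Section~\ref{sec:dcm} proves the characterization of DCM, and that proof uses nothing from Sections~\ref{sec:dom} and~\ref{sec:cp}.

\subsection{Main results}

\subsubsection{Conditional monotonicity and domination for MMPPs}

Let $B$ be a Markov chain on $S=\{0,\dots,k-1\}$, $k\ge2$, with irreducible generator $T$. Let $\alpha$ be a nonnegative, nonzero column vector, and let $X$ count arrivals that occur at rate $\alpha_j$ while $B$ is in state $j$. The pair $(B,X)$ is the MMPP with parameters $\alpha,T$. The words increasing and decreasing are meant in the weak sense.

Distributions on $S$ are row vectors, $e_j$ is the unit mass at $j$, and $\bo$ is the column of ones. Put
\[
\mathcal C=\Big\{w\in\mathbb R^S:\ w\bo=0,\ \ \sum_{s>\ell}w_s\ge0\text{ for all }\ell\Big\}.
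\]
The stochastic order $x\preceq y$ means $y-x\in\mathcal C$. A generator $G$ is \emph{monotone} if
\begin{equation}\label{eq:mon}
\sum_{s\le\ell}(G_{is}-G_{js})\ge0\quad(\ell<i<j),
\qquad
\sum_{s>\ell}(G_{js}-G_{is})\ge0\quad(i<j\le\ell).
\end{equation}
This property is unchanged by reversing the order of $S$, and it always holds when $k=2$.

Write $D_\alpha=\operatorname{diag}(\alpha)$ and $A=T-D_\alpha$, so that $A\bo=-\alpha$. The matrix $A$ generates $B$ killed at the first arrival. Hence, if $B_0\sim x$, the law of $B_t$ given no arrivals in $[0,t]$ is
\begin{equation}\label{eq:xt}
x_t=\frac{xe^{tA}}{xe^{tA}\bo}.
\end{equation}
We use the Perron--Frobenius theorem for irreducible matrices with nonnegative off-diagonal entries \cite[Section 2.3]{Sen}. It gives a real eigenvalue $-\alpha^*$ of $A$ that exceeds the real parts of all the others, a strictly positive distribution $v^*$, and a strictly positive column $h$ with
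\begin{equation}\label{eq:PF}
v^*A=-\alpha^*v^*,\qquad \lim_{t\to\infty}e^{\alpha^*t}e^{tA}=hv^*.
\end{equation}
Multiplying the first equation by $\bo$ gives $\alpha^*=v^*\alpha>0$. Thus $\alpha^*$ is the eigenvalue of $D_\alpha-T$ of least modulus. Also $x_t\to v^*$ for every $x$, so $v^*$ is the equilibrium no arrival distribution of \cite{Sto}.

\begin{definition}[\cite{Sto}]
The MMPP is \emph{downward conditionally monotone} if $v^*\preceq x\preceq y$ implies $v^*\preceq x_t\preceq y_t$ for all $t>0$.
\end{definition}

\begin{theorem}[DCM; {\cite[Theorem 1.3]{Sto}}]\label{thm:dcm}
Let $T$ be monotone and $\alpha$ increasing. The MMPP is DCM if and only if
\begin{equation}\label{eq:dcm}
(\alpha_j-\alpha_i)\sum_{s\le\ell}v^*_s\le\sum_{s\le\ell}(T_{is}-T_{js})
\qquad\text{for all }\ell<i<j.
\end{equation}
For $k=2$ it is always DCM, whether or not $\alpha$ is increasing.
\end{theorem}

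Let $Y^\lambda$ be a Poisson process of rate $\lambda$. For counting processes, $X'\preceq X$ means that there is a coupling in which every arrival of $X'$ is an arrival of $X$.

\begin{theorem}[MMPP domination]\label{thm:dom}
Let $T$ be monotone, $\alpha$ increasing, and $B_0\sim x$ with $v^*\preceq x$. Then
\begin{enumerate}
\item[(i)] $Y^\lambda\preceq X$ if and only if $\lambda\le\alpha^*$;
\item[(ii)] $X\preceq Y^\lambda$ if and only if $\lambda\ge\max_j\alpha_j$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.6]{Sto} with the DCM hypothesis removed.

\subsubsection{Survival and extinction in a random environment}

Give each $z\in\Z^d$ its own chain $B^z$ with generator $T$, the chains evolving independently. While $B^z$ is in state $j$, site $z$ recovers at rate $\mu_j$ and becomes infected at rate $\beta_j$ times its number of infected neighbors. This is the contact process in a multitype random environment (CPMRE) of \cite{Sto}. The vectors $\beta,\mu$ are nonnegative and nonzero, and $\beta^*$, $\mu^*$ and $(2d\beta)^*$ are defined in the same way as $\alpha^*$.

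\begin{theorem}[CPMRE survival and extinction]\label{thm:cp}
Let $T$ be monotone, $\beta$ increasing and $\mu$ decreasing. For every initial environment the following hold.
\begin{enumerate}
\item[(i)] If $\dfrac{(2d\beta)^*}{2d\max_j\mu_j}>\lambda_c$, the CPMRE survives strongly.
\item[(ii)] If $\dfrac{\max_j\beta_j}{\mu^*}\le\lambda_c$, the CPMRE dies out from every finite set.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem 1.8(ii)]{Sto} without DCM. In place of (i), Theorem 1.8(i) of \cite{Sto} asserts survival when the MMPP with $\beta,T$ is DCM and $\beta^*/\max_j\mu_j>\lambda_c$. The argument there extracts a Poisson process of rate $\beta^*$ from each of the $2d$ streams of infection arrows entering a site. These streams share one environment, so the extracted processes need not be independent, whereas those of a contact process must be. The conclusion itself can fail.

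\begin{proposition}\label{prop:ex}
Let $d=1$. There is a $\lambda>\lambda_c$ such that, for all large integers $N$, the CPMRE with
\begin{equation}\label{eq:ex}
T=\begin{pmatrix}-2\lambda&2\lambda\\ N&-N\end{pmatrix},
\qquad (\beta_0,\beta_1)=(0,N),\qquad(\mu_0,\mu_1)=(1,0)
\end{equation}
satisfies $\beta^*/\max_j\mu_j>\lambda_c$ and dies out from every finite set, in every initial environment.
\end{proposition}

Since $k=2$, this example is monotone and DCM. We do not decide whether the printed survival criterion holds for $d\ge2$. The proposition is not used in the proofs of the three theorems.

\section{Poisson domination for MMPPs}\label{sec:dom}

If $B_0\sim v^*$, the state at the first arrival has law $u=v^*D_\alpha/\alpha^*$. We first compare $u$ with $v^*$.

\begin{lemma}\label{lem:u}
If $\alpha$ is increasing, then $v^*\preceq u$. If it is also nonconstant, then $\sum_{s>\ell}(u_s-v^*_s)>0$ for $0\le\ell\le k-2$.
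\end{lemma}

\begin{proof}
Since $\alpha^*=\sum_iv_i^*\alpha_i$,
\[
\alpha^*\sum_{j>\ell}(u_j-v^*_j)=\sum_{j>\ell}\sum_{i}v^*_iv^*_j(\alpha_j-\alpha_i)
=\sum_{i\le\ell<j}v^*_iv^*_j(\alpha_j-\alpha_i).
\]
Every term in the last sum is nonnegative. The term $i=0$, $j=k-1$ is positive unless $\alpha$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}\label{sec:domproof}

We recall the usual ordered coupling of a monotone chain. Take $q\ge2\max_i|T_{ii}|$ and $P=I+T/q$. For $i<j$ we have $\sum_{s\le\ell}P_{is}\ge\sum_{s\le\ell}P_{js}$. This follows from $P_{ii},P_{jj}\ge1/2$ when $i\le\ell<j$, and from \eqref{eq:mon} otherwise. Let two chains take $P$-steps at the rings of one clock of rate $q$, by applying the quantile functions of their rows to a common uniform variable. Each has generator $T$, and their order is preserved.

By Lemma~\ref{lem:u}, there are random states $U\sim u$ and $V\sim v^*$ with $V\le U$. The conditional law of $V$ given $U$ gives a stochastic matrix $K$ with
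\[
uK=v^*,\qquad K_{ij}=0\quad\text{for }j>i.
\]

Start from $B'_0\le B_0$ with laws $v^*$ and $x$, and run the ordered coupling. Take an independent Poisson process of unit intensity on $(0,\infty)\times[0,\alpha_{k-1}]$. A point $(t,a)$ is an arrival of $X$ if $a<\alpha_{B_{t-}}$, and of $X'$ if $a<\alpha_{B'_{t-}}$. At each arrival of $X'$, let $B'$ take an extra step according to $K$.

The pair $(B,X)$ is the given MMPP. The extra steps never go up, so $B'\le B$ at all times, and every arrival of $X'$ is an arrival of $X$. If $\tau$ is the first arrival of $X'$, then
\[
\P(\tau\in dt,\ B'_\tau=j)=(v^*e^{tA}D_\alpha K)_j\,dt=\alpha^*e^{-\alpha^*t}\,v^*_j\,dt .
\]
So $\tau$ is exponential with rate $\alpha^*$, and $B'_\tau$ has law $v^*$ and is independent of $\tau$. By the strong Markov property of $(B',X')$, the process $X'$ is Poisson with rate $\alpha^*$. Thinning it gives $Y^\lambda\preceq X$ for every $\lambda\le\alpha^*$.

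Conversely, $Y^\lambda\preceq X$ implies $e^{-\lambda t}\ge\P(X_t=0)=xe^{tA}\bo$. By \eqref{eq:PF} the right side is asymptotic to $(xh)e^{-\alpha^*t}$, so $\lambda\le\alpha^*$. This proves (i).

The construction shows that $X\preceq Y^\lambda$ for $\lambda\ge\alpha_{k-1}$. Conversely, $B$ stays at $k-1$ throughout $[0,1]$ with some probability $p>0$, because $x_{k-1}\ge v^*_{k-1}>0$. If $X\preceq Y^\lambda$, then for every $\theta>0$,
\[
pe^{\alpha_{k-1}\theta}\le\E(1+\theta)^{X_1}\le e^{\lambda\theta}.
\]
Letting $\theta\to\infty$ gives $\lambda\ge\alpha_{k-1}$, which proves (ii). \qed

\section{The CPMRE: survival and extinction}\label{sec:cp}

As in \cite{Sto}, we handle arbitrary initial environments by waiting for a fixed time. The next lemma is proved in Section~\ref{sec:wait}.

\begin{lemma}\label{lem:wait}
Let $T$ be monotone and let $\alpha$ be increasing or decreasing. There is a $t_0<\infty$ such that, for every law of $B_0$, the arrivals of $X$ in $(t_0,\infty)$ dominate a Poisson process of rate $\alpha^*$ on that interval.
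\end{lemma}

By sampling from its conditional law, we can select this Poisson subset using only the arrival times and independent auxiliary randomness.

\subsection{Graphical construction}\label{sec:graph}

Conditioning on the initial environment, we may take it to be deterministic. Attach to each site $z$, all independently, its chain $B^z$, a Poisson process of potential recoveries of rate $\mu_0$, and a Poisson process of potential incoming arrows of rate $2d\beta_{k-1}$. Each arrow comes from an independent uniformly chosen neighbor.

Using further independent uniform variables, accept a potential recovery with probability $\mu_j/\mu_0$ and a potential arrow with probability $\beta_j/\beta_{k-1}$, where $j$ is the current state of $B^z$. Infection travels forward in time and along accepted arrows, and is stopped by accepted recoveries. This constructs the CPMRE. Adding arrows or deleting recoveries can only enlarge the infected set.

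The accepted recoveries at $z$ form an MMPP with parameters $\mu,T$. The times of the accepted arrows into $z$ form an MMPP with parameters $2d\beta,T$, and the directions of these arrows are independent of their times.

\subsection{Proof of Theorem \ref{thm:cp}}

For (i), accept all potential recoveries, and apply Lemma~\ref{lem:wait} to $2d\beta$. Delete all arrows before $t_0$. After $t_0$, keep at each site a Poisson subset of the accepted incoming arrows, of rate $(2d\beta)^*$, selected without looking at directions. Sorting this subset by direction gives $2d$ independent Poisson processes of rate $(2d\beta)^*/(2d)$. They are independent across sites and independent of the potential recoveries.

The resulting infection is contained in the CPMRE. With probability $e^{-\mu_0t_0}$ the origin is still infected at time $t_0$. From then on the infection is a contact process with infection rate $(2d\beta)^*/(2d)$ and recovery rate $\mu_0$. By hypothesis it survives strongly.

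For (ii), accept all potential arrows, and apply Lemma~\ref{lem:wait} to $\mu$. Delete all recoveries before $t_0$. After $t_0$, keep at each site a Poisson subset of the accepted recoveries, of rate $\mu^*$. These subsets are independent across sites and independent of the potential arrows.

The resulting infection contains the CPMRE. It is finite at time $t_0$, since its size is dominated by a Yule process. From then on it is a contact process with infection rate $\beta_{k-1}$ and recovery rate $\mu^*$. By hypothesis it dies out. \qed

\begin{remark}
If every oriented edge had its own independent environment for its arrows, we could apply Lemma~\ref{lem:wait} edge by edge. For that model the same proof gives survival under the condition $\beta^*/\max_j\mu_j>\lambda_c$ of \cite{Sto}.
\end{remark}

\subsection{A two-state counterexample}

In the model \eqref{eq:ex} with $N$ large, a site makes brief visits to state $1$ at rate about $2\lambda$. A visit brings an arrow from at least one of $j$ given neighbors with probability $j/(j+1)$. This suggests a comparison with the process $\zeta$ on $\Z$ in which sites recover at rate one, and become infected at rate $\lambda$ if one neighbor is infected and at rate $4\lambda/3$ if both are.

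Let $\xi$ be the ordinary contact process with rate $\lambda$. Superscripts denote initial sets, with $-$ standing for $(-\infty,0]$. Write $r(H)=\sup H$, with $r(\varnothing)=-\infty$. We use the following classical fact (\cite{Dur,DG}; see \cite[Chapter VI, Sections 2 and 3]{Lig85}): for $\lambda>\lambda_c$ the edge speed $\sigma(\lambda)=\lim_{t\to\infty}\E r(\xi^-_t)/t$ exists, and
\begin{equation}\label{eq:speed}
\sigma(\lambda)\to0\qquad\text{as }\lambda\downarrow\lambda_c .
\end{equation}

\begin{lemma}\label{lem:edge}
There is a $\lambda>\lambda_c$ for which $\E r(\zeta^-_n)\to-\infty$ as $n\to\infty$ through the integers.
\end{lemma}

\begin{proof}
Let $H,H'$ denote infinite subsets of $\Z$ that are bounded above. Both processes stay in this class almost surely. Put $F_m(H)=\E r(\xi^H_m)\in[-\infty,r(H)+\lambda m]$, an increasing function of $H$.

We first recall Durrett's inequality \cite{Dur}. Suppose $H\subset H'$ and $b=r(H')>r(H)$. Additivity of the graphical construction of $\xi$ gives
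\[
r(\xi_m^{H'})-r(\xi_m^H)
\ge\big(r(\xi_m^{\{b\}})-r(\xi_m^{(-\infty,b-1]})\big)^+
=r(\xi_m^{(-\infty,b]})-r(\xi_m^{(-\infty,b-1]}).
\]
The last two edges are integrable. Indeed, each advances by at most a Poisson variable, and each is at least the rightmost initial site with no recovery in $[0,m]$. By translation invariance their difference has mean one. Hence
\begin{equation}\label{eq:durrett}
F_m(H')\ge F_m(H)+1.
\end{equation}

Now flag each arrow of $\xi$ independently with probability $1/3$. Construct $\zeta$ from the same arrows and recoveries, but ignore a flagged arrow whenever both neighbors of its target are infected in $\zeta$. Then $\zeta^H_t\subset\xi^H_t$. Translate so that $r(H)=0$. Consider the event that during $[0,1]$ the only recoveries at, and arrows into, the sites $0,1,2,3$ are, in this order,
\[
\text{arrow }0\to1,\quad\text{arrow }1\to2,\quad\text{recovery at }1,\quad
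\text{flagged arrow }0\to1,\quad\text{recovery at }2.
\]
It has probability $c(\lambda)=\lambda^3e^{-4-8\lambda}/(3\cdot5!)$, and on it $r(\xi_1^H)=1$ and $r(\zeta_1^H)=0$. By \eqref{eq:durrett}, for every $H$,
\[
F_{m+1}(H)=\E F_m(\xi_1^H)\ge\E F_m(\zeta_1^H)+c(\lambda).
\]
Induction gives $\E r(\xi^-_n)\ge\E r(\zeta^-_n)+nc(\lambda)$. Since $c$ is continuous and positive, \eqref{eq:speed} lets us choose $\lambda>\lambda_c$ with $\sigma(\lambda)<c(\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Take $\lambda$ from Lemma~\ref{lem:edge}, and fix $n$ with $\E r(\zeta^-_n)<-1$. The smaller eigenvalue of $D_\beta-T$ is
\[
\beta^*=\lambda+N-\sqrt{\lambda^2+N^2},
\]
which tends to $\lambda$. Thus $\beta^*/\max_j\mu_j>\lambda_c$ for large $N$.

Let $R_N$ be the right edge at time $n$ of the CPMRE started from $(-\infty,0]$ with every environment in state $1$. We show that $\E R_N<0$ for large $N$, by constructing all these processes on one space.

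Give each site recovery marks at rate one, and \emph{openings} at time $0$ and at the times of a Poisson process of rate $2\lambda$. Each opening carries an independent \emph{packet}, consisting of a mean-one exponential variable $L$ and, for each of the two neighbors, a unit-rate Poisson process on $[0,L]$. An opening at time $t$ puts the site in state $1$ during $[t,t+L/N)$. Each point $p$ of the packet gives an arrow from the corresponding neighbor at time $t+p/N$. Recovery marks and further openings at the site during this visit are ignored. This constructs the model \eqref{eq:ex}. If instead each packet at a positive time delivers its arrows instantly, we obtain the dynamics of $\zeta$.

Call a site a \emph{barrier} if it has no opening in $(0,n]$ and its time-zero packet has no points. Sites are barriers independently, with probability $e^{-2\lambda n}/3$. For every $N$, no arrow enters a barrier by time $n$. So the first barrier $Z\ge1$ is integrable and satisfies $R_N<Z$. Moreover, the evolution between two barriers up to time $n$ depends on only finitely many marks.

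Acting with no other marks, the time-zero packets turn $(-\infty,0]$ into a half-line $(-\infty,J]$. The variable $J$ does not depend on $N$, which only rescales the times of these arrows, and it is independent of the other marks. The event $J\ge j$ requires each of the sites $1,\dots,j$ to receive an arrow from the left. Hence $\P(J\ge j)\le2^{-j}$ and $\E J\le1$.

Between any two barriers, the recovery marks and the openings in $(0,n]$ almost surely occur at distinct times less than $n$. For large $N$, every visit to state $1$ there ends before the next of these times and before $n$. So on each finite interval, the CPMRE at time $n$ eventually agrees with $\zeta_n^{(-\infty,J]}$. Both sets lie to the left of $Z$, and the latter is nonempty. Therefore $R_N\to r(\zeta_n^{(-\infty,J]})$ almost surely. Fatou's lemma, applied to $Z-R_N$, gives
\[
\limsup_{N\to\infty}\E R_N\le\E J+\E r(\zeta^-_n)<0.
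\]

Fix $N$ with $\E R_N<0$, and start the CPMRE from a finite set in any environment. Raising the environment adds arrows and removes recoveries, by the construction of Section~\ref{sec:graph} and the ordered coupling of Section~\ref{sec:domproof}. We therefore obtain a larger process if, at times $0,n,2n,\dots$, we raise every environment to $1$ and infect every site to the left of the right edge. At these times the edge of the larger process is a random walk with increments distributed as $R_N$. So the supremum of the original infected set tends to $-\infty$ along these times. By reflection, its infimum tends to $+\infty$. The infected set is thus eventually empty, almost surely.
\end{proof}

\section{The criterion for downward conditional monotonicity}\label{sec:dcm}

We need two lemmas. The first is the standard fact that monotone generators preserve the stochastic order \cite{KK}, here with dependence on time.

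\begin{lemma}\label{lem:cone}
Let $G(t)$, $t\ge0$, be a continuous family of monotone generators. If $\dot w=wG(t)$ and $w(0)\in\mathcal C$, then $w(t)\in\mathcal C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The equation preserves $w\bo=0$. Put $W_\ell=\sum_{s>\ell}w_s$ for $0\le\ell\le k-2$. Then $w=\sum_iW_i(e_{i+1}-e_i)$, so
\[
\dot W=WM(t),\qquad M_{i\ell}=\sum_{s>\ell}(G_{i+1,s}-G_{is})=\sum_{s\le\ell}(G_{is}-G_{i+1,s}).
\]
By \eqref{eq:mon}, $M_{i\ell}\ge0$ for $i\ne\ell$. On a bounded time interval, choose $c$ so that $M(t)+cI$ has nonnegative entries. The vector $e^{ct}W$ solves the linear equation with this coefficient matrix and a nonnegative initial value. Its Picard iterates are nonnegative, so $W\ge0$.
\end{proof}

For a distribution $x$, define
\[
G_x=A+\alpha x,\qquad\text{so that}\quad (G_x)_{is}=T_{is}+\alpha_ix_s\quad(s\ne i).
\]
This is the generator of the chain that moves according to $T$ and is restarted from $x$ at each arrival.

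\begin{lemma}\label{lem:id}
For distributions $x,y$, put $m(t)=ye^{tA}\bo>0$ and $w(t)=m(t)(y_t-x_t)$. Then
\begin{equation}\label{eq:id}
\dot w=w\,G_{x_t}.
\end{equation}
\end{lemma}

\begin{proof}
Since $A\bo=-\alpha$, we have $\dot m=-ye^{tA}\alpha$, and differentiating \eqref{eq:xt} gives $\dot x_t=x_tA+(x_t\alpha)x_t=x_tG_{x_t}$. Now $w=ye^{tA}-mx_t$, so
\[
\dot w=ye^{tA}A+(ye^{tA}\alpha)x_t-mx_tG_{x_t}=(ye^{tA}-mx_t)\,G_{x_t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:dcm}}

For $G=G_x$, the two sums in \eqref{eq:mon} are
\begin{align}
&\sum_{s\le\ell}(T_{is}-T_{js})-(\alpha_j-\alpha_i)\sum_{s\le\ell}x_s &&(\ell<i<j),\label{eq:low}\\
&\sum_{s>\ell}(T_{js}-T_{is})+(\alpha_j-\alpha_i)\sum_{s>\ell}x_s &&(i<j\le\ell).\label{eq:high}
\end{align}
Expression \eqref{eq:high} is always nonnegative. Condition \eqref{eq:dcm} says that \eqref{eq:low} is nonnegative at $x=v^*$, and \eqref{eq:low} increases with $x$ in the stochastic order. So \eqref{eq:dcm} implies that $G_x$ is monotone whenever $v^*\preceq x$.

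Assume \eqref{eq:dcm}, and let $v^*\preceq x\preceq y$. Apply Lemma~\ref{lem:id} to the pair $(v^*,x)$. Since $v^*$ is fixed by \eqref{eq:xt}, the generator in \eqref{eq:id} is $G_{v^*}$, and Lemma~\ref{lem:cone} gives $v^*\preceq x_t$ for all $t$. Consequently every $G_{x_t}$ is monotone. The same two lemmas, applied to the pair $(x,y)$, now give $x_t\preceq y_t$. This is DCM. When $k=2$ every generator is monotone, so the argument applies to any $\alpha$.

Conversely, assume DCM and fix $\ell<i<j$. Take $x=v^*$ and $y=v^*+v^*_i(e_j-e_i)$ in Lemma~\ref{lem:id}, so that $x\preceq y$. The sum $\sum_{s\le\ell}w_s(t)$ is zero at $t=0$ and nonpositive for $t>0$. Its derivative at $0$ is therefore nonpositive:
\[
v^*_i\sum_{s\le\ell}\big((G_{v^*})_{js}-(G_{v^*})_{is}\big)\le0.
\]
Since $v^*_i>0$, expression \eqref{eq:low} is nonnegative at $x=v^*$. This is \eqref{eq:dcm}. \qed

\subsection{Proof of Lemma \ref{lem:wait}}\label{sec:wait}

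Reversing the order of $S$ if necessary, assume that $\alpha$ is increasing. If $\alpha$ is constant, then $X$ is already Poisson with rate $\alpha^*$. Otherwise, let $\pi$ be the stationary distribution of $T$. By \eqref{eq:PF}, $v^*T=\alpha^*(u-v^*)$, so
\[
\pi-v^*=\int_0^\infty v^*Te^{tT}\,dt=\alpha^*\int_0^\infty(u-v^*)e^{tT}\,dt .
\]
For $0\le\ell\le k-2$, the sum of the last integrand over the coordinates $s>\ell$ is positive at $t=0$ by Lemma~\ref{lem:u}, and nonnegative for all $t$ by Lemma~\ref{lem:cone}. Hence $\sum_{s>\ell}\pi_s>\sum_{s>\ell}v^*_s$. Since $xe^{tT}\to\pi$ uniformly over distributions $x$, there is a $t_0$ with $v^*\preceq xe^{t_0T}$ for every $x$. Apply Theorem~\ref{thm:dom}(i) from time $t_0$. \qed

\end{document}
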